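\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathbf i}
\newcommand{\ep}{\epsilon}
\newcommand{\nb}[1]{\|#1\|_{{\rm Lip},b}}

\begin{document}

\begin{center}
{\Large\bf Short proofs of the regular decay of ball diameters\\[2pt]
and of spectral estimates for contact Anosov flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\it Abstract.} We give elementary proofs of two theorems of Stoyanov. The first
compares the diameters of the images, under a $C^2$ Anosov flow, of two small
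stable balls centred at a Lyapunov regular point. We show by one induction that
each diameter is comparable to the radius times the norm of the derivative. The
second gives Dolgopyat-type bounds for the Ruelle operators of a contact Anosov
flow with Lipschitz stable holonomies. We prove it directly in the supremum norm
by a covering argument, with no estimate of distortion or doubling.

\section{\sc Introduction}

Apply a sequence of contractions of $\mathbb R^n$, all fixing $0$, to a small ball
centred at $0$. If the maps are linear, the diameter of the image is twice the
radius times the norm of the product, so concentric balls shrink at the same rate.
For non-linear maps there is a difficulty: a quadratic error made at one step may
point in a direction that the later steps contract only weakly.

Such sequences arise along the orbits of a $C^2$ Anosov flow $\phi_t$ on a $C^2$
compact Riemann manifold $M$. Fix a small $\ep_0>0$ and put
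$$B^s(x,\delta)=\{y\in W^s_{\ep_0}(x): d(x,y)\le\delta\}.$$
Let $\LL$ be the set of Lyapunov regular points of $\phi_1$. A positive function
$\omega$ on $\LL$ is a {\it Lyapunov $\ep$-regularity function} if
$e^{-\ep}\le\omega(\phi_1x)/\omega(x)\le e^{\ep}$ for all $x\in\LL$.

\begin{theorem}\label{balls}
There is a constant $C_*\ge1$ with the following property. For each $\ep>0$ there
is a Lyapunov $\ep$-regularity function $\omega:\LL\to(0,1)$ such that
\begin{equation}\label{main}
C_*^{-1}\,\delta\,\|d\phi_t|_{E^s(x)}\|\le\diam\phi_t(B^s(x,\delta))
\le C_*\,\delta\,\|d\phi_t|_{E^s(x)}\|
\end{equation}
whenever $x\in\LL$, $0<\delta\le\omega(x)$ and $t\ge0$. In particular, for
$0<\delta_1<\delta_2\le\omega(x)$,
$$\diam\phi_t(B^s(x,\delta_2))\le C_*^2\,\frac{\delta_2}{\delta_1}\,
\diam\phi_t(B^s(x,\delta_1)).$$
\end{theorem}

The last inequality is the main theorem of Stoyanov \cite[Theorem 1.1]{St}. There
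the constant has the form $K(\delta_1,\delta_2)G(x)$, with a second regularity
function $G$; thus one can take $G\equiv1$. Reversing time gives the statement for
unstable manifolds.

The purpose of \cite{St} was an estimate for Ruelle operators. Fix a Markov family
of small size, with shift map $\sigma:U\to U$ and return time $\tau$ (see
section 2). For a real Lipschitz function $f$ on $U$, let $P_f$ be the number for
which $f-P_f\tau$ has zero pressure. Write $L_gh(x)=\sum_{\sigma y=x}e^{g(y)}h(y)$
and $\nb h=\|h\|_0+\Lip(h)/|b|$, where $\|\cdot\|_0$ is the supremum norm.

\begin{theorem}[{\cite[Theorem 1.2]{St}}]\label{spec}
Suppose that $\phi_t$ is a transitive $C^2$ contact Anosov flow whose local stable
holonomies are uniformly Lipschitz, and let $f$ be real and Lipschitz on $U$. For
each $\ep>0$ there are $\rho\in(0,1)$ and $a_0,C>0$ such that
$$\nb{L^m_{f-(P_f+a+\ii b)\tau}h}\le C\rho^m|b|^{\ep}\nb h$$
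for all real $a,b$ with $|a|\le a_0$, $|b|\ge1/a_0$, all $m\ge1$ and all Lipschitz
$h:U\to\mathbb C$.
\end{theorem}

The hypotheses hold for geodesic flows of compact locally symmetric spaces of
negative curvature. For the consequences concerning zeta functions and closed
orbits see \cite{PS} and \cite[Corollary 1.4]{St}.

The proof of the ball estimate in \cite{St}, which builds on \cite{St2}, uses
Lyapunov norms, invariant manifolds tangent to the slow and the fast Oseledets
subspaces, and an analysis of which component of an orbit dominates. We need none
of these. We use the variation of constants formula, as in Lyapunov's theory of
stability by the first approximation (it also appears in \cite[Lemma 3.3]{St}).
The simplification comes from measuring the error against the operator norm of the
whole derivative. At a regular point these norms are multiplicative up to a factor
that does not depend on the final time, and this makes the errors summable. The
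function $\omega$ is then obtained by the usual tempering device of Pesin theory
\cite{BP}.

In \cite{St}, Theorem \ref{spec} is deduced from estimates for diameters of
cylinders and from the long argument of \cite{St1}. We bypass both, and do not
reprove the cylinder estimates. From Dolgopyat \cite{D} we take the use of
majorants and of cancellation between two inverse branches. The link between
temporal distance and the contact form goes back to Katok and Burns \cite{KB}; see
also \cite[Appendix B]{L}. Strict convexity replaces Dolgopyat's damping
operators, as it does in Dyatlov and Jin \cite{DJ}. The step that seems to be new
is the replacement of the $L^2$ estimate by a covering argument. The points without
cancellation form tiny, well separated clusters, and very few orbits can keep
visiting them. Other ways of avoiding the doubling property of the Gibbs measure
appear in \cite{St1} and, for conformal systems, in \cite{ARW,BS}. The much longer
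works \cite{St3,St4,W} treat contact flows without the hypothesis on holonomies, in
other function spaces. We do not use them.

Section 2 recalls the standard facts that we quote. Theorem \ref{balls} is proved
in section 3 and Theorem \ref{spec} in section 4. The two proofs are independent.

\section{\sc Preliminaries}

Let $X$ generate the flow, and let $TM=E^0\oplus E^s\oplus E^u$ be the continuous
invariant splitting, with $E^0=\mathbb RX$. For some $\lambda\in(0,1)$, the norms
of $d\phi_t|_{E^s}$ and $d\phi_{-t}|_{E^u}$ are at most $C\lambda^t$ for $t\ge0$.
Here and below $c$ and $C$ are positive constants whose values may change. The
local strong stable manifold $W^s_{\ep_0}(x)$ consists of the points $y$ for which
$d(\phi_tx,\phi_ty)$ is at most $\ep_0$ for $t\ge0$ and tends to $0$. The manifold
$W^u_{\ep_0}(x)$ is defined by reversing time.

Composing the charts of a finite atlas with affine maps, we get charts $\Phi_x$
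from a ball of fixed radius about $x$ into $T_xM$, with $\Phi_x(x)=0$,
$d\Phi_x(x)={\rm id}$ and uniform $C^2$ bounds. By the stable manifold theorem
\cite{KH}, $\Phi_x(W^s_{\ep_0}(x))$ is the graph of a $1$-Lipschitz $C^1$ map into
$E^0(x)\oplus E^u(x)$, defined on a subset of $E^s(x)$ that contains a ball of
fixed radius about $0$. Let $\Psi_x:W^s_{\ep_0}(x)\to E^s(x)$ be $\Phi_x$ followed
by the projection along $E^0\oplus E^u$. This projection commutes with $d\phi_1$.
So, by Taylor's formula, there is $C_0\ge1$ such that the range of $\Psi_x$
contains the closed ball of radius $1/C_0$ about $0$, and
\begin{gather}
C_0^{-1}d(x,y)\le\|\Psi_x(y)\|\le C_0\,d(x,y),\label{chart}\\
\|\Psi_{\phi_1x}(\phi_1y)-d\phi_1\Psi_x(y)\|\le C_0\|\Psi_x(y)\|^2\label{taylor}
\end{gather}
for all $x\in M$ and $y\in W^s_{\ep_0}(x)$.

\medskip
The rest of this section is needed only for Theorem \ref{spec}, and we assume its
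hypotheses. Thus $\dim M=2n+1$, and the flow preserves a $C^2$ one-form $\alpha$
with $\alpha\wedge(d\alpha)^n$ nowhere zero. By invariance and contraction,
$\ker\alpha=E^s\oplus E^u$, and $d\alpha$ vanishes on $E^s\times(E^s\oplus E^0)$
and on $E^u\times E^u$. Hence $d\alpha$ pairs $E^s$ and $E^u$ non-degenerately.
The function $\alpha(X)$ is constant by transitivity, and we normalize it to be $1$.

For nearby $x,y$, let $[x,y]$ be the point where $W^s_{\ep_0}(x)$ meets the weak
unstable manifold $\phi_{[-\ep_0,\ep_0]}W^u_{\ep_0}(y)$. The {\it local stable
holonomies} are the maps $x\mapsto[x,y]$ between nearby local weak unstable
manifolds.

A Markov family \cite{B} consists of finitely many disjoint rectangles
$R_j=[U_j,S_j]$. The sets $U_j$ and $S_j$ are compact, are the closures of their
interiors, and lie in the local strong unstable and stable manifolds of one point.
As in \cite{St}, we take the transition matrix to be aperiodic. The return time
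$\tau$ to $\bigcup R_j$ is constant on stable leaves, and the return map induces
$\sigma$ on $U=\bigcup U_j$. These are used on the dense set of points that are not
affected by boundaries, and Lipschitz functions are extended from there by
continuity. We compute $\Lip(h)$ on each $U_j$ separately. For $|b|\ge1$ this
changes $\nb h$ by a bounded factor only.

An admissible word $w=(i_0,\dots,i_m)$, of {\it length} $m$, determines an inverse
branch $v_w:U_{i_m}\to U_{i_0}$ of $\sigma^m$. For a function $g$, let $g_w$ be the
continuous extension to $U_{i_m}$ of $\sum_{k<m}g\circ\sigma^k\circ v_w$. By the
Markov property, for each $s\in S_j$ and $m\ge1$ there are a word $w$ of length $m$
ending in $j$ and a point $s'\in S_{i_0}$ with
\begin{equation}\label{markov}
[x,s]=\phi_{\tau_w(x)}[v_wx,s'],\qquad x\in U_j.
\end{equation}
So $v_w$ is the backward flow on an unstable leaf, composed with two holonomies.
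As these are Lipschitz, we have the standard bounds \cite{D,St1}
\begin{equation}\label{branch}
C_1^{-1}\gamma_1^{-m}d(x,y)\le d(v_wx,v_wy)\le C_1\gamma^{-m}d(x,y),
\qquad \Lip(\tau_w)\le C_1,
\end{equation}
where $\gamma=\lambda^{-\inf\tau}>1$, $\gamma_1\ge\gamma$ and $C_1\ge1$.

Put $g=f-P_f\tau$. By the Ruelle--Perron--Frobenius theorem \cite{PP}, $L_g^m1$
converges uniformly to a positive function $\psi$ with $L_g\psi=\psi$, and $\psi$
is Lipschitz by \eqref{branch}. The weights $p_w=e^{g_w}(\psi\circ v_w)/\psi$
satisfy $\sum_wp_w=1$ and $\Lip(\log p_w)\le C$. Sums over $w$ at a point of $U_j$
run over the words of the given length that end in $j$. Multiplication by
$\psi^{\pm1}$ is uniformly bounded in $\nb{\cdot}$ for $|b|\ge1$. It therefore
suffices to prove Theorem \ref{spec} for the conjugate operators $L_{ab}$ given by
$$L_{ab}^mh=\sum_wp_w\,e^{-(a+\ii b)\tau_w}\,h\circ v_w .$$
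Write $L=L_{00}$. The Gibbs measure $\nu$ of $g$ is a probability on $U$ with
$L^*\nu=\nu$. It has no atoms, and $\nu(U_j)>0$ for all $j$ \cite{BR,PP}.

\section{\sc Comparison of ball diameters}

Given $x\in M$ and integers $j\le k$, write
$$x_j=\phi_j(x),\qquad \ell(j,k)=\|d\phi_{k-j}|_{E^s(x_j)}\|.$$

\subsection{\sc Lyapunov regularity}

The set $\LL$ is $\phi_1$-invariant. We use only the following part of the
definition of regularity \cite{BP}. If $x\in\LL$, there are a basis $(e_i)$ of
$T_xM$ and numbers $\chi_i$ such that the vectors $e_i(k)=d\phi_ke_i$ satisfy
\begin{equation}\label{reg}
\log\|e_i(k)\|=\chi_ik+o(|k|),\qquad
\log|\det d\phi_k(x)|=k\sum_i\chi_i+o(|k|)
\end{equation}
as $k\to\pm\infty$. By hyperbolicity, $e_i\in E^s$ if $\chi_i<0$, and
$e_i\in E^0\oplus E^u$ otherwise. So the $e_i$ with $\chi_i<0$ form a basis of
$E^s(x)$.

\begin{lemma}\label{mult}
For $x\in\LL$ and $\eta>0$ there is $C=C(x,\eta)$ such that
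$$\ell(m,j)\,\ell(j,k)\le Ce^{\eta(|m|+|j|)}\,\ell(m,k)
\qquad\text{for all integers } m\le j\le k.$$
\end{lemma}

\begin{proof}
Let $\chi$ be the largest negative exponent and
$\beta_k=\max\{\|e_i(k)\|:\chi_i=\chi\}$, so that $\log\beta_k=\chi k+o(|k|)$. The
lemma follows at once from the bounds
\begin{equation}\label{factor}
\beta_k/\beta_j\le\ell(j,k)\le C(x,\eta)\,e^{\eta|j|}\,\beta_k/\beta_j,
\qquad j\le k.
\end{equation}
For the lower bound, apply $d\phi_{k-j}$ to $e_i(j)$, where $i$ attains the maximum
in $\beta_k$.

For the upper bound, write a unit vector of $E^s(x_j)$ as
$\sum_{\chi_i<0}c_ie_i(j)$. Cramer's rule, Hadamard's inequality and \eqref{reg}
give
$$|c_i|\le C\,\frac{\prod_{l\ne i}\|e_l(j)\|}{|\det d\phi_j(x)|}
=e^{-\chi_ij+o(|j|)}.$$
Its image is $\sum c_ie_i(k)$. If $\chi_i=\chi$, then
$|c_i|\,\|e_i(k)\|\le e^{o(|j|)}\beta_k/\beta_j$. If $\chi_i<\chi$, then for every
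$\eta'>0$
$$|c_i|\,\|e_i(k)\|\le C(x,\eta')\,
e^{-(\chi-\chi_i)(k-j)+\eta'|j|+\eta'|k|}\,\beta_k/\beta_j .$$
Since $|k|\le|j|+(k-j)$, the exponent is at most $2\eta'|j|$ as soon as
$\eta'\le\chi-\chi_i$. Summing over $i$ gives \eqref{factor}.
\end{proof}

\subsection{\sc Balls on stable manifolds}

For any $x\in M$ put
$$D(x)=1+\sup_{k\ge1}\ \sum_{j=1}^k\frac{\ell(0,j-1)^2\,\ell(j,k)}{\ell(0,k)}
\ \in[1,\infty].$$

\begin{proposition}\label{linear}
There is $C_*\ge1$ such that \eqref{main} holds for all $x\in M$, $t\ge0$ and
$0<\delta\le1/(8C_0^2D(x))$.
\end{proposition}

\begin{proof}
The maps $\phi_t$, $0\le t\le1$, are uniformly bi-Lipschitz, so it is enough to
treat integer times. Let $y\in B^s(x,\delta)$ and $u_k=\Psi_{x_k}(\phi_ky)$. Then
$\|u_0\|\le1/(8C_0D(x))$ by \eqref{chart}. We claim that
\begin{equation}\label{approx}
\|u_k-d\phi_ku_0\|\le\tfrac12\,\ell(0,k)\|u_0\|,\qquad k\ge0.
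\end{equation}
This is trivial for $k=0$. If it holds at all times $j<k$, then
$\|u_j\|\le2\ell(0,j)\|u_0\|$ at these times. The identity
$$u_k-d\phi_ku_0=\sum_{j=1}^kd\phi_{k-j}\,(u_j-d\phi_1u_{j-1})$$
and \eqref{taylor} now give
$$\|u_k-d\phi_ku_0\|\le4C_0\|u_0\|^2\sum_{j=1}^k\ell(j,k)\,\ell(0,j-1)^2
\le4C_0D(x)\,\ell(0,k)\|u_0\|^2\le\tfrac12\,\ell(0,k)\|u_0\|.$$
This proves the claim.

By \eqref{approx} and \eqref{chart}, $d(x_k,\phi_ky)\le2C_0^2\,\delta\,\ell(0,k)$,
which gives the upper bound. For the lower bound, choose $u_0\in E^s(x)$ with
$\|u_0\|=\delta/C_0$ and $\|d\phi_ku_0\|=\ell(0,k)\|u_0\|$. Then $u_0=\Psi_x(y)$
for some $y\in B^s(x,\delta)$, and \eqref{approx} gives
$d(x_k,\phi_ky)\ge\delta\,\ell(0,k)/(2C_0^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
Let $x\in\LL$, and choose $\eta\in(0,\ep/2]$ with $\lambda e^\eta<1$. By
hyperbolicity and the boundedness of $d\phi_{-1}$, we have
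$\ell(m,j-1)^2\le C\lambda^{j-m}\ell(m,j)$ for $j>m$. Hence Lemma \ref{mult} gives
$$D(x_m)\le1+C\sum_{j>m}\lambda^{j-m}e^{\eta(|m|+|j|)}\le C(x,\ep)\,e^{\ep|m|},
\qquad m\in\mathbb Z.$$
Therefore
$$\omega(x)=\inf_{m\in\mathbb Z}\ \frac{e^{\ep|m|}}{8C_0^2\,D(x_m)}$$
is positive. Shifting $m$ by one shows that $\omega$ is an $\ep$-regularity
function. Taking $m=0$ shows that $\omega(x)\le1/(8C_0^2D(x))<1$, so Proposition
\ref{linear} applies.
\end{proof}

\section{\sc Decay of Ruelle operators in a Markov coding}

We now assume the hypotheses of Theorem \ref{spec}.

\subsection{\sc Non-integrability}

The contact form enters only through the next lemma.

\begin{lemma}\label{uni}
There are $c_1,r_1>0$ such that the following holds for all large $N$. If
$x,y\in U_j$ and $d(x,y)\le r_1$, then there are words $w,w'$ of length $N$ ending
in $j$ with
$$|\tau_w(x)-\tau_w(y)-\tau_{w'}(x)+\tau_{w'}(y)|\ge c_1\,d(x,y).$$
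\end{lemma}

\begin{proof}
Put $\delta=d(x,y)>0$. All error terms refer to $\delta\to0$ and are uniform in
the remaining variables. For $s\in S_j$ let $p=[x,s]$ and $p'=[y,s]$. Let
$\Delta(s)$ be the small time for which $p''=\phi_{\Delta(s)}p'$ lies on the local
strong unstable manifold of $p$. The holonomy and its inverse are Lipschitz, and
the inverse takes $p,p''$ to $x,\phi_{\Delta(s)}y$. Hence
\begin{equation}\label{size}
\Delta(s)=O(\delta),\qquad c\delta\le d(p,p'')\le C\delta .
\end{equation}

Take $w$ of length $N$ and $s'$ as in \eqref{markov}, and put $z=[v_wx,s']$,
$z'=[v_wy,s']$. Then $\phi_{-\tau_w(x)}$ takes $p$ to $z$ and $p''$ to $\phi_tz'$,
where $t=\Delta(s)-\tau_w(x)+\tau_w(y)=O(\delta)$. Both $z'$ and $\phi_tz'$ lie
within $C\gamma^{-N}\delta$ of $z$: the first by \eqref{branch}, the second by
contraction along unstable manifolds. Since $X$ has no zeros, it follows that
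$$\tau_w(x)-\tau_w(y)=\Delta(s)+O(\gamma^{-N}\delta).$$
So it suffices to find two values of $\Delta$ that differ by at least $c\delta$.

Fix an interior point $s_j$ of $S_j$, and work in the chart $\Phi_{p_0}$, where
$p_0=[x,s_j]$. Near $p_0$, the local stable manifolds of $x$ and $y$ are graphs
over a ball $\{\|\xi\|\le2r_2\}$ of $E^s(p_0)$. Parametrize them as $P(\xi)$ and
$Q(\xi)$. We can choose $r_2>0$, independent of $x$ and $y$, so that $dP$ and $dQ$
are uniformly bounded and every $P(\xi)$ has the form $p=[x,s]$ with
$s=s(\xi)\in S_j$.

Let $\|\xi\|\le r_2$ and $Y=Q-P$. The point $p'$ lies on the second graph, within
$O(\delta)$ of $p$. So $Y=O(\delta)$, and $dY=o(1)$ by the continuity of $E^s$. In
the sum
$$Y(\xi)=(p''-p)+(p'-p'')+(Q(\xi)-p')$$
the terms are chords of length $O(\delta)$ of an unstable manifold, an orbit and a
stable manifold. By \eqref{size} and the continuity of the splitting,
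\begin{equation}\label{split}
Y(\xi)=Y^u-\Delta(s)X(p)+Y^s+o(\delta),
\end{equation}
where $Y^u\in E^u(p)$, $Y^s\in E^s(p)$ and $\|Y^u\|\ge c\delta$.

Consider the $C^1$ function $F(\xi)=\int_0^1\alpha_{P+tY}(Y)\,dt$. By
\eqref{split}, $F(\xi)=-\Delta(s(\xi))+o(\delta)$. Differentiate $F$ in a unit
direction $e$ and integrate by parts in $t$. The boundary terms $\alpha(dP\,e)$ and
$\alpha(dQ\,e)$ vanish, because $E^s\subset\ker\alpha$. Using \eqref{split} again,
we get
$$dF(\xi)e=\int_0^1d\alpha_{P+tY}(dP\,e+t\,dY\,e,\,Y)\,dt
=d\alpha_p(dP\,e,\,Y^u)+o(\delta).$$
Now $dP(\xi)$ maps onto $E^s(p)$ with bounded inverse, and $d\alpha$ pairs $E^s$
and $E^u$ non-degenerately. So, for small $\delta$, we have
$\|dF\|\ge2c'\delta$ on $\{\|\xi\|\le r_2\}$, with a uniform $c'>0$. The function
$F(\xi)+c'\delta\|\xi\|$ then has no interior minimum on this ball. At a boundary
minimum $\xi$ we have $F(0)-F(\xi)\ge c'r_2\delta$. Hence
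$\Delta(s(\xi))-\Delta(s(0))\ge c'r_2\delta/2$ for small $\delta$.
\end{proof}

\subsection{\sc Cancellation}

Let $|a|\le1\le|b|$ and $\kappa=e^{|a|\|\tau\|_0}$. Given $A\ge1$, say that a
bounded function $H$ {\it controls} $h$ if
$$|h|\le H\qquad\text{and}\qquad |h(x)-h(y)|\le A|b|\,d(x,y)\,H(y)$$
whenever $x,y$ lie in the same $U_j$. No regularity is required of $H$. For words
of length $m$ we have $p_w(x)\le Cp_w(y)$, and the values of
$p_we^{-(a+\ii b)\tau_w}$ at $x$ and $y$ differ by at most
$C\kappa^m|b|\,d(x,y)\,p_w(y)$. So if $H$ controls $h$, then \eqref{branch} gives,
term by term,
\begin{equation}\label{LY}
\begin{aligned}
|L_{ab}^mh|&\le\kappa^mL^mH,\\
|L_{ab}^mh(x)-L_{ab}^mh(y)|&\le C_2\kappa^m(A\gamma^{-m}+1)\,|b|\,d(x,y)\,L^mH(y),
\end{aligned}
\end{equation}
with $C_2\ge1$ independent of $A$. We fix $A=4C_2$.

Put $r=1/(C_1|b|)$, and call a set {\it small} if it lies in one $U_j$ and has
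diameter at most $r$. If $N$ and $|b|$ exceed certain constants, then for every
small set $B$
\begin{equation}\label{mass}
\sum_{w:\ v_w^{-1}(B)\ne\emptyset}\|p_w\|_0\le\frac14 ,
\end{equation}
the sum being over words of length $N$. Indeed, the ranges of the branches in this
sum lie in a closed set $B'$ of diameter at most $r+C\gamma^{-N}$. Since
$\nu(U_j)>0$ and $\|p_w\|_0\le C\inf p_w$, the sum is at most
$C\int L^N\one_{B'}\,d\nu=C\nu(B')$. As $\nu$ has no atoms and $U$ is compact,
$\nu(B')$ tends to $0$ uniformly with the diameter of $B'$.

Fix $N$ so large that Lemma \ref{uni} and \eqref{mass} apply and
\begin{equation}\label{N}
C_2\gamma^{-N}\le\tfrac14,\qquad 16\pi AC_1\gamma^{-N}\le c_1 .
\end{equation}
From now on all words have length $N$, and $|b|$ is so large that \eqref{mass}
holds and $r\le r_1$. Put
$$T=\kappa^{-N}L_{ab}^N,\qquad \Lambda=C_1\gamma_1^N,\qquad p_*=\min_w\inf p_w,$$
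and fix $\eta\in(0,1)$ so small that
$$\theta:=(3\eta/p_*)^{1/2}\le\min\{1/2,\ c_1/(8\pi C_1\Lambda)\}.$$
The constants $A$, $N$, $\Lambda$, $p_*$ and $\eta$ do not depend on $a$ or $b$.

\begin{lemma}\label{cancel}
Let $H$ control $h$, and put $H_+=\max\{|Th|,\frac12L^NH\}$. Then $H_+$ controls
$Th$, and $H_+^q\le L^N(H^q)$ for all $q\ge1$. Moreover, there is a set
$Z\subset U$ such that:

{\rm(a)} $H_+^q\le p_*^{-1}(1+\eta)^{-q}\,L^N(H^q)$ outside $Z$, for all $q\ge1$;

{\rm(b)} $\diam(B\cap Z)\le r/\Lambda$ for every small set $B$.
\end{lemma}

\begin{proof}
By \eqref{N}, $C_2(A\gamma^{-N}+1)\le A/2$. So \eqref{LY} shows that $H_+$ controls
$Th$ and that $H_+\le L^NH$. Jensen's inequality gives $(L^NH)^q\le L^N(H^q)$. Set
$$Z=\{x:\ H(v_wx)<(1+\eta)|Th(x)|\ \text{ for all } w\}.$$

(a) If $x\notin Z$, then for some $w$
$$(1+\eta)^q|Th(x)|^q\le H(v_wx)^q\le p_*^{-1}L^N(H^q)(x).$$
The other term in $H_+$ satisfies the required bound because
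$\frac12\le(1+\eta)^{-1}$.

(b) For $x\in Z$ put
$$\zeta_w(x)=\kappa^{-N}e^{-(a+\ii b)\tau_w(x)}\,h(v_wx)/Th(x).$$
Then $\sum p_w\zeta_w=1$ and $|\zeta_w|\le1+\eta$. Hence
$\sum p_w|\zeta_w-1|^2=\sum p_w|\zeta_w|^2-1\le3\eta$, and so
$|\zeta_w-1|\le\theta$ on $Z$ for every $w$. In particular
$|h(v_wx)|\ge\frac12|Th(x)|>\frac14H(v_wx)$ on $Z$.

Now let $x,y\in B\cap Z$. Since $H$ controls $h$, the ratios
$\mu_w=h(v_wx)/h(v_wy)$ satisfy
$$|\mu_w-1|\le4AC_1\gamma^{-N}|b|\,d(x,y).$$
Take $w,w'$ from Lemma \ref{uni}, and put
$\Theta=\tau_w(x)-\tau_w(y)-\tau_{w'}(x)+\tau_{w'}(y)$. Then
$$e^{-(a+\ii b)\Theta}
=\frac{\zeta_w(x)\,\zeta_{w'}(y)}{\zeta_w(y)\,\zeta_{w'}(x)}
\cdot\frac{\mu_{w'}}{\mu_w}.$$
We have $|b\Theta|\le2C_1|b|r=2<\pi$. Also, the principal argument satisfies
$|\arg z|\le\pi|z-1|$ for $z\ne0$. Comparing arguments, we obtain
$$c_1|b|\,d(x,y)\le|b\Theta|\le4\pi\theta+8\pi AC_1\gamma^{-N}|b|\,d(x,y).$$
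By \eqref{N}, the last term is at most half of the left side. Therefore
$d(x,y)\le8\pi\theta/(c_1|b|)\le r/\Lambda$.
\end{proof}

\subsection{\sc A covering argument}

For a bounded function $G\ge0$ on $U$, define the weighted covering number
$$\langle G\rangle=\inf\Big\{\sum_lt_l:\ G\le\sum_lt_l\one_{B_l}\Big\},$$
where the sums are finite, $t_l\ge0$, and the sets $B_l$ are small. This functional
is monotone, subadditive and positively homogeneous, and
$\|G\|_0\le\langle G\rangle$. Each $U_j$ lies in an $n$-dimensional disc. Hence
$\langle1\rangle\le C|b|^n$, and a subset of $U_j$ of diameter at most $\Lambda r$
is covered by $K$ small sets, with $K$ independent of $b$.

\begin{lemma}\label{cover}
If $Z$ has property {\rm(b)} of Lemma \ref{cancel}, then
$\big\langle L^N\big((\one_Z+K^{-1})G\big)\big\rangle\le\frac12\langle G\rangle$.
\end{lemma}

\begin{proof}
It suffices to show that the left side is at most $\frac12$ when $G=\one_B$ with
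$B$ small. For any set $E$ we have $L^N\one_E=\sum_wp_w\one_{v_w^{-1}(E)}$. By
\eqref{branch}, $v_w^{-1}$ multiplies diameters by at most $\Lambda$. So each
$v_w^{-1}(B\cap Z)$ is small, and each $v_w^{-1}(B)$ is covered by $K$ small sets.
Now \eqref{mass} gives $\langle L^N\one_{B\cap Z}\rangle\le1/4$ and
$\langle L^N\one_B\rangle\le K/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
Given $\ep>0$, fix $q\ge\max\{1,n/\ep\}$ so large that
$p_*^{-1}(1+\eta)^{-q}\le K^{-1}$. Let $\nb h\le1$. Then $H_0=1$ controls $h$.
Applying Lemma \ref{cancel} repeatedly, we get functions $H_k$ controlling $T^kh$
and sets $Z_k$ with property (b). With $G_k=L^N(H_k^q)$, they satisfy
$$H_{k+1}^q\le G_k,\qquad H_{k+1}^q\le(\one_{Z_k}+K^{-1})\,G_k .$$
Apply $L^N$ to the second inequality. Lemma \ref{cover} gives
$\langle G_{k+1}\rangle\le\frac12\langle G_k\rangle$. Since $G_0=1$, we get
$\|G_k\|_0\le C2^{-k}|b|^n$. The first inequality now yields
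$$\nb{T^kh}\le(1+A)\|H_k\|_0\le C\,2^{-k/q}\,|b|^{\ep},\qquad k\ge0.$$

Choose $a_0\in(0,1]$ so small that $|b|\ge1/a_0$ meets the requirements of
section 4.2 and $|a|\le a_0$ implies $\kappa^N\le2^{1/(2q)}$. Write $m=kN+l$ with
$0\le l<N$. Then $L_{ab}^m=\kappa^{kN}L_{ab}^l\,T^k$. By \eqref{LY} with constant
$H$, the operators $L_{ab}^l$ are uniformly bounded in $\nb{\cdot}$. Therefore
$\nb{L_{ab}^mh}\le C\rho^m|b|^\ep$ with $\rho=2^{-1/(2qN)}$.
\end{proof}

\end{document}
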